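\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\out}{\operatorname{out}}
\newcommand{\ind}{\operatorname{in}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Lower bounds for monotone paths and arborescences]
{Lower bound theorems for monotone paths and arborescences on polytope graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $d$-dimensional polytope with $n$ vertices, oriented by a generic linear functional, has at least $2^{d-4}(n-d+7)$ monotone paths. This is within a factor of two of the minimum for all $n>d\ge3$; the previous bound was of order $dn$. For simple polytopes with a given number of facets we find the minimum exactly, in every dimension. We also determine the minimum number of arborescences for all $d$ and $n$, and the minimum diameter of the flip graph in dimension three. The last two results settle a question and a conjecture of Athanasiadis, De Loera and Zhang.
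\end{abstract}

\maketitle

\section{Introduction and results}
\label{sec:intro}

Let $P$ be a convex polytope of dimension $d$ and let $f$ be a linear functional which is \emph{generic}, in the sense that no edge of $P$ is level. Directing each edge toward its higher endpoint gives an acyclic digraph $\omega(P,f)$ with one source $s$ and one sink $t$. This paper asks how few ways there can be to travel through this digraph.

An \emph{$f$-monotone path} is a directed path from $s$ to $t$. An \emph{$f$-arborescence} is a choice of one outgoing arc at every vertex other than $t$. Two monotone paths are related by a \emph{flip} if one is obtained from the other by exchanging the two sides of a $2$-dimensional face. The monotone paths and the flips are the nodes and edges of the \emph{flip graph} $G(P,f)$.

Athanasiadis, De Loera and Zhang \cite{ADZ} began the study of the extreme values of
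\begin{itemize}
\item the number $\tau(P,f)$ of $f$-arborescences,
\item the number $\mu(P,f)$ of $f$-monotone paths, and
\item the diameter of $G(P,f)$,
\end{itemize}
in terms of $d$ and the number $n$ of vertices or the number $m$ of facets of $P$. They found the minima of $\tau$ and $\mu$ in dimension three, and the minimum of $\tau$ for simple polytopes. They left the other minima open, and these are our subject.

One reason to care about these numbers comes from linear optimization. Monotone paths are the possible runs of the simplex method from the worst vertex, and arborescences are the possible behaviors of a memoryless pivot rule \cite{BDLS}. A second reason comes from polyhedral combinatorics. Monotone paths are the vertices of the Baues complex, which has the homotopy type of a $(d-2)$-sphere \cite{BKS}, and the coherent ones are the vertices of a fiber polytope \cite{BS}. To bound their number from below is a directed analogue of the lower bound problems for face numbers solved by Barnette \cite{Ba} and Xue \cite{Xue}.

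Little was known about this problem beyond dimension three. Holt and Klee \cite{HK} showed that there are always $d$ internally disjoint monotone paths, and the connectivity of $G(P,f)$ was studied in \cite{AER}. The best general estimate we know of is
\[ \mu(P,f)\ \ge\ \lceil dn/2\rceil-n+2 \]
from \cite[Proposition~4.5]{ADZ}. Later work has treated special polytopes \cite{BD}, upper bounds for cubic graphs \cite{CG} and the lengths of coherent paths \cite{BX}. Our first two theorems show that the true cost of a vertex is exponential in $d$.

\begin{theorem}\label{thm:general}
Let $n>d\ge3$. Every $d$-dimensional polytope $P$ with $n$ vertices satisfies
\[ \mu(P,f)\ \ge\ 2^{d-4}(n-d+7) \]
for every generic $f$. Some such pair $(P,f)$ has $\mu(P,f)=2^{d-3}(n-d+3)$.
\end{theorem}

The two expressions differ by a factor less than two. The lower bound is exact for simplices. For $d=3$ it rounds up to the exact minimum $\lceil n/2\rceil+2$ of \cite{ADZ}. We have not removed the factor of two in general, but we can do so for simple polytopes.

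\begin{theorem}\label{thm:simple}
Every simple $d$-dimensional polytope $P$ with $n$ vertices and $m$ facets satisfies
\begin{equation}\label{eq:simple}
\mu(P,f)\ \ge\ 2^{d-3}(n-m+4)
\end{equation}
for every generic $f$. For all $m>d\ge3$, the minimum of $\mu(P,f)$ over simple $d$-dimensional polytopes with $m$ facets is
\[ 2^{d-1}+(d-2)\,2^{d-3}(m-d-1), \]
and it is attained by the polar of a stacked polytope.
\end{theorem}

Micha{\l}ek, Monin and Wang \cite{MMW} connect monotone path polytopes with Chow polynomials of posets, under additional hypotheses on $(P,f)$. The right side of \eqref{eq:simple} looks like the first two terms of a $\gamma$-expansion, as the $\gamma$-positivity of Chow polynomials \cite{FMV} would suggest. We make no such hypotheses and do not use those results.

The next theorem answers \cite[Question~3.6]{ADZ} affirmatively.

\begin{theorem}\label{thm:arbo}
For all $n>d\ge3$, the minimum of $\tau(P,f)$ over $d$-dimensional polytopes with $n$ vertices is
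\[ 2(n-1)(n-2)\cdots(n-d+2). \]
\end{theorem}

The last one proves \cite[Conjecture~6.1]{ADZ} and shows that its linear growth is special to dimension three.

\begin{theorem}\label{thm:diam}
The minimum of $\diam G(P,f)$ over $d$-dimensional polytopes with $n>d$ vertices equals $\lfloor (n+5)/4\rfloor$ if $d=3$. It is at most $d+8$ if $d\ge4$.
\end{theorem}

Section~\ref{sec:pre} introduces a substitute for the Morse index which works at nonsimple vertices, and describes the extremal polytopes. Theorem~\ref{thm:arbo} is proved in Section~\ref{sec:arbo}. Theorems~\ref{thm:general} and~\ref{thm:simple} are proved in Section~\ref{sec:paths}. The idea there is that the vertices of a given index must be joined to one another through a narrow band of $\omega(P,f)$, and that each junction creates about $2^d$ paths which have not been counted before. Section~\ref{sec:diam} treats the diameter, and Section~\ref{sec:concl} lists what remains open.

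\section{Preliminaries}
\label{sec:pre}

We refer to \cite{Zi} for background on polytopes. A small perturbation of $f$ does not change $\omega(P,f)$, so we may assume that $f$ separates the vertices. The \emph{top} and \emph{bottom} of a face are its highest and lowest vertices. Every vertex of a face is joined to its top by a directed path within the face.

We write $u\to v$ for an arc, and $\ind(v)$ and $\out(v)$ for the indegree and outdegree of $v$. Let $\mu^-(v)$ be the number of directed paths from $s$ to $v$, and $\mu^+(v)$ the number from $v$ to $t$. An \emph{ideal} is a set of vertices which contains the in-neighbors of each of its elements. We will use the formulas
\begin{align}
\tau(P,f)&=\prod_{v\ne t}\out(v), \label{eq:tau}\\
\mu(P,f)&=1+\sum_{v\ne t}(\out(v)-1)\,\mu^-(v) \label{eq:mu}
\end{align}
of \cite[Proposition~3.1 and Lemma~4.1]{ADZ}.

\subsection{Graphs of faces}
\label{sec:faces}

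For a polytopal complex $K$, let $\Gamma_p(K)$ be the graph whose nodes are the $p$-faces of $K$, two of them being adjacent if they lie in a common $(p+1)$-face of $K$. The facets of a polytope are connected through ridges. By induction, $\Gamma_p(G)$ is therefore connected for every polytope $G$ of dimension at least $p$.

The faces of $G$ which avoid a vertex $v$ form the \emph{antistar} of $v$ in $G$. It is a pure shellable complex of dimension $\dim G-1$ \cite[Section~8.2]{Zi}. Hence:
\begin{equation}\label{eq:antistar}
\text{if $\dim G\ge p+2$, then $\Gamma_p$ of any antistar in $G$ is connected.}
\end{equation}

Let $Q$ be the vertex figure of $P$ at $v$, obtained by cutting with a hyperplane near $v$. Call a vertex of $Q$ \emph{lower} or \emph{upper} according to whether it lies on an arc entering or leaving $v$. After a perturbation, $f$ separates the vertices of $Q$, and the lower ones precede the upper ones. The $j$-faces of $P$ with top $v$ correspond to the $(j-1)$-faces of $Q$ having only lower vertices. The same holds with ``bottom'' and ``upper''.

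\subsection{The two indices of a vertex}

Let $a(v)$ be the largest dimension of a face of $P$ with top $v$, and $b(v)$ the largest dimension of a face with bottom $v$. Thus $\ind(v)\ge a(v)$ and $\out(v)\ge b(v)$, with equality if $P$ is simple. Only $s$ has $a=0$, and only $t$ has $a=d$.

\begin{lemma}\label{lem:neighbors}
Let $G$ be a $q$-face with top $v$, and let $u_1,u_2,\dots$ be the neighbors of $v$ in $G$, from highest to lowest. For $1\le k\le q$, the vertex $u_k$ is the top of a $(q-k)$-face of $G$. Consequently,
\[ \mu^-(v)\ge2^{a(v)-1}\qquad\text{and}\qquad\mu^+(v)\ge2^{b(v)-1}. \]
\end{lemma}

\begin{proof}
A proper face is the intersection of the facets containing it. By passing to a facet at most $k-1$ times, we find a face $G'$ of $G$, of dimension at least $q-k+1$, which contains the edge $u_kv$ and avoids $u_1,\dots,u_{k-1}$. The second highest vertex of $G'$ is a neighbor of $v$, so it is $u_k$. Hence $u_k$ is the top of a facet of $G'$, and so of a $(q-k)$-face.

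Taking $q=a(v)\ge1$, induction gives
$\mu^-(v)\ge\sum_{k=1}^{q-1}2^{q-k-1}+1=2^{q-1}$.
The last inequality of the lemma follows on replacing $f$ by $-f$.
\end{proof}

The next statement is a relative of the known fact that a hyperplane cannot cut all faces of low dimension \cite{BBC}.

\begin{lemma}\label{lem:sum}
Every vertex $v$ satisfies $a(v)+b(v)\ge d$.
\end{lemma}

\begin{proof}
We use induction on $d$ and may assume that $v\ne s,t$. Let $x$ be the highest lower vertex of the vertex figure $Q$ at $v$. A face of $Q$ with top $x$ has only lower vertices, so $a(v)\ge a_Q(x)+1$. A face of $Q$ with bottom $x$ and dimension $b_Q(x)\ge1$ has a facet which avoids $x$. This facet has only upper vertices, so $b(v)\ge b_Q(x)$. Now apply $a_Q(x)+b_Q(x)\ge d-1$.
\end{proof}

\subsection{Some special polytopes}
\label{sec:special}

Let $P$ be the $(d-2)$-fold pyramid over an $(n-d+2)$-gon, and let $f$ place all the apices below the polygon. As noted in \cite{ADZ}, it has $2(n-1)\cdots(n-d+2)$ arborescences. A monotone path consists of a set of apices containing $s$, followed by one of the $n-d+3$ directed paths in the polygon which end at $t$. Hence $\mu(P,f)=2^{d-3}(n-d+3)$. These are the examples required in Theorems~\ref{thm:general} and~\ref{thm:arbo}.

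The examples for Theorem~\ref{thm:simple} come from repeated vertex truncations of a simplex, so they are polar to stacked polytopes.

\begin{proposition}\label{prop:trunc}
For $d\ge3$ and $k\ge0$, some polytope obtained from a $d$-simplex by $k$ vertex truncations has $2^{d-1}+(d-2)2^{d-3}k$ monotone paths for a suitable $f$.
\end{proposition}

\begin{proof}
Call a vertex $v$ of a simple polytope \emph{good} for $f$ if $\ind(v)=\mu^-(v)=1$ and its out-neighbors can be labeled $x_1,\dots,x_{d-1}$ so that
\[ \mu^+(x_j)=2^{d-2-j}\quad(j\le d-2),\qquad \mu^+(x_{d-1})=1. \]
The simplex has $2^{d-1}$ monotone paths, and its second lowest vertex is good.

Suppose that $v$ is good. Choose points near $v$, namely $y_0$ on the arc entering $v$ and $y_j$ on the arc $v\to x_j$, with $f(y_0)<f(y_1)<\dots<f(y_{d-1})$. Truncate $v$ by the hyperplane through these points. In the new polytope, $\mu^-(y_0)=1$ and $\mu^-(y_j)=2^{j-1}$ for $j\ge1$. The $2^{d-2}$ paths through $v$ are replaced by
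\[ \sum_{j=1}^{d-1}2^{j-1}\mu^+(x_j)=(d-2)2^{d-3}+2^{d-2} \]
paths. Moreover, $y_{d-1}$ is good for $-f$. Since $f$ and $-f$ have the same number of monotone paths, the step can be repeated.
\end{proof}

\section{On the number of arborescences}
\label{sec:arbo}

To prove Theorem~\ref{thm:arbo} we single out $d+1$ vertices which play the role of a simplex, and show that each remaining vertex contributes its share to the product \eqref{eq:tau}. We first isolate the numerical estimate which is needed.

For an integer $r\ge2$, put
\[ \kappa_i=\frac1r\log\Big(1+\frac ri\Big). \]
This is the mean of $1/x$ over $[i,i+r]$, so it decreases in both $i$ and $r$. By concavity,
\begin{equation}\label{eq:chord}
u\kappa_i\le\log(1+u/i)\qquad\text{for }0\le u\le r.
\end{equation}

\begin{lemma}\label{lem:numerical}
For all integers $3\le y\le x$,
\[ \sum_{i=3}^y\kappa_i+\kappa_y\min(x,y+r-1)+\sum_{i=y+1}^{x-r+1}\kappa_i\ \le\ \log x. \]
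\end{lemma}

\begin{proof}
The function $(y+r-1)\log(1+r/y)$ decreases in $y$. Indeed, its derivative is
\[ \log\Big(1+\frac ry\Big)-\frac{r(y+r-1)}{y(y+r)}, \]
the trapezoid rule bounds the logarithm by $r(y+r/2)/(y(y+r))$, and $r/2\le r-1$.

Suppose first that $x\le y+r-1$. Then the last sum is empty, and $(x-y)\kappa_y\le\log(x/y)$ by \eqref{eq:chord}. It suffices to show that $\sum_{i=3}^y\kappa_i+y\kappa_y\le\log y$, and for this we may take $r=2$. The left side then equals
\[ \frac12\log\Big[\frac{y(y+1)}{12}\Big(1+\frac2y\Big)^{y+1}\Big]
\ \le\ \frac12\log\Big[\frac{y^2}{9}\Big(\frac53\Big)^4\Big]\ <\ \log y. \]

Suppose now that $x\ge y+r$, so that $x\ge5$. The expression in the lemma is at most $\sum_{i=3}^{x-r+1}\kappa_i+(r+2)\kappa_3$, which equals
\[ \frac1r\log\Big[\frac{2\,(x+1)x\cdots(x-r+2)}{(r+2)!}\Big(1+\frac r3\Big)^{r+2}\Big]. \]
Since $(x+1)x\cdots(x-r+2)\le\frac65x^r$, it remains to check that
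$\frac{12}5(1+r/3)^{r+2}\le(r+2)!$.
This holds for $r=2$. When $r$ increases by one, the left side is multiplied by less than $e(r+3)/3$ and the right side by $r+3$.
\end{proof}

\medskip
\noindent
\textit{Proof of Theorem~\ref{thm:arbo}.}
In view of Section~\ref{sec:special}, only the lower bound is needed. Let $r=n-d-1$. If $r=0$, then $\tau(P,f)=d!$, as required.

If $r=1$, the vertices have a unique Radon partition, and a pair of vertices which is not an edge must be one of its two parts. So the sequence of outdegrees is $n-1,n-2,\dots,1,0$, except that at most two entries are lowered by one. These entries remain positive. Thus $\tau(P,f)\ge\frac12\cdot\frac23\,(n-1)!$, as required.

Assume that $r\ge2$. For $0\le j\le d$, let $z_j$ be the lowest vertex with $a(z_j)\ge j$. Lemma~\ref{lem:neighbors} with $k=1$ shows that $a(z_j)=j$. Hence $z_0,\dots,z_d$ are distinct and their heights increase. For $1\le i\le d$, write
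\[ \out(z_{d-i})=i+u_i. \]
Then $u_i\ge0$ by Lemma~\ref{lem:sum}, and $u_i\le r$ because at least $d-i$ vertices lie below $z_{d-i}$. Let $E$ be the set of the $r$ other vertices. For $v\in E$ put $x_v=\out(v)$ and $y_v=d-a(v)$. Then $1\le y_v\le x_v$ and $y_v<d$.

Fix $3\le I\le d$, and count the arcs from $\{a\ge d-I\}$ to $\{a>d-I\}$. By Lemma~\ref{lem:neighbors}, each vertex $v$ of the second set is the head of at least $a(v)-d+I$ of them. The second set contains at most $I+r-1$ vertices other than a given element of $E$. Therefore
\[ \sum_{i=1}^I(i+u_i)+\sum_{v\in E,\ y_v\le I}\min(x_v,I+r-1)
\ \ge\ \binom{I+1}2+\sum_{v\in E,\ y_v\le I}(I-y_v). \]
We rewrite this as
\begin{equation}\label{eq:tails}
\sum_{i=1}^Iu_i\ \ge\ r(I-2)-\sum_{v\in E}D_I(v),
\end{equation}
where
\[ D_I(v)=\begin{cases}
I-2,&\text{if }I<y_v,\\
y_v-2+\min(x_v,I+r-1),&\text{if }I\ge y_v.
\end{cases} \]

Let $\lambda_I=\kappa_I-\kappa_{I+1}$ for $3\le I<d$, and let $\lambda_d=\kappa_d$. Multiply \eqref{eq:tails} by $\lambda_I>0$ and sum over $I$. Using \eqref{eq:chord} and $\kappa_1,\kappa_2\ge\kappa_3$, we obtain
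\[ \sum_{i=1}^d\log\frac{i+u_i}i\ \ge\ \sum_{i=1}^d\kappa_iu_i
\ \ge\ \sum_{i=3}^d\log\frac{i+r}i-\sum_{v\in E}S(v), \]
where $S(v)=\sum_{I=3}^d\lambda_ID_I(v)$.

We claim that $S(v)\le\log x_v$. If $x_v=1$, then $y_v=1$ and $S(v)=0$. If $x_v=2$, then $S(v)\le2\kappa_3\le\log(5/3)$. If $x_v\ge3$, we may assume that $y_v\ge3$, since raising $y_v$ to $3$ only increases each $D_I(v)$. Summation by parts then bounds $S(v)$ by the left side of Lemma~\ref{lem:numerical}, with $x=x_v$ and $y=y_v$. This proves the claim. By \eqref{eq:tau},
\[ \tau(P,f)=\prod_{i=1}^d(i+u_i)\prod_{v\in E}x_v\ \ge\ 2\prod_{i=3}^d(i+r)
=2(n-1)\cdots(n-d+2). \qquad\qed \]

\section{On the number of monotone paths}
\label{sec:paths}

Lemmas~\ref{lem:neighbors} and~\ref{lem:sum} give at least $2^{d-2}$ monotone paths through every vertex. This does not prove Theorem~\ref{thm:general}, because each path is counted once for every vertex on it. We need to find paths which can be charged to a single vertex.

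\subsection{A connectivity lemma}

For an ideal $Y$, let $P_Y$ be the complex of faces of $P$ all of whose vertices lie in $Y$. The following lemma says that the $p$-faces can be connected without using any vertex whose index $b$ is small.

\begin{lemma}\label{lem:connect}
Let $0\le p\le d-1$. If an ideal $Y$ contains every vertex $v$ with $b(v)\ge d-p-1$, then $\Gamma_p(P_Y)$ is connected.
\end{lemma}

\begin{proof}
We use induction on $d$. Add the vertices outside $Y$ to $Y$ one at a time, from lowest to highest. Every set so obtained is an ideal, and the faces gained when $v$ is added are those with top $v$. The final graph $\Gamma_p(P)$ is connected. It therefore suffices to show that adding $v$ never joins two components of the current graph.

We have $b(v)\le d-p-2$, so $a(v)\ge p+2$ by Lemma~\ref{lem:sum}. Let $Q$ be the vertex figure at $v$. Every upper vertex $x$ of $Q$ has
\[ b_Q(x)\le b(v)-1<(d-1)-p-1. \]
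So the induction hypothesis applies to $Q$, the same $p$, and the ideal of lower vertices. It shows that the $(p+1)$-faces of $P$ with top $v$ are connected through $(p+2)$-faces with top $v$. At least one such $(p+2)$-face exists, and so every $(p+1)$-face with top $v$ lies in one.

Let $H$ be a $(p+2)$-face with top $v$. By \eqref{eq:antistar}, the $p$-faces of $H$ which avoid $v$ lie in one component of the current graph. If two such faces $H$ and $H'$ share a $(p+1)$-face with top $v$, then they share a $p$-face avoiding $v$, so they determine the same component. Thus all old $p$-faces which lie in new $(p+1)$-faces belong to one component, and no two components are joined.
\end{proof}

\subsection{General polytopes}

Let $d\ge3$. Define the \emph{level} $\ell(v)$ of a vertex $v$ as the maximum of $a(u)$ over all $u$ from which $v$ can be reached, including $u=v$. Levels weakly increase along arcs. Call $v$ \emph{fresh} if no in-neighbor of $v$ has level $\ell(v)$. In that case $\ell(v)=a(v)$. Let $n_p$ be the number of fresh vertices of level $p$, and let $\ind_p(v)$ be the number of in-neighbors of $v$ of level at least $p$.

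For $2\le p\le\ell(v)$, put
\[ e_p(v)=\begin{cases}
0,&\text{if $v$ is fresh of level $p$},\\
\ind_p(v)-\max(a(v)-p,\,1),&\text{otherwise.}
\end{cases} \]
This is nonnegative. For $p<a(v)$ this follows from Lemma~\ref{lem:neighbors}, and for $p\ge a(v)$ from the definition of freshness. We think of $e_p(v)$ as counting the arcs into $v$ beyond those which are forced. For $2\le p\le d-1$, consider the band
\[ Z_p=\{v:\ \ell(v)\ge p\ \text{ and }\ \mu^+(v)\ge2^{d-p-2}\}. \]

\begin{lemma}\label{lem:merge}
For $2\le p\le d-1$, we have $\sum_{v\in Z_p}e_p(v)\ge n_p-1$.
\end{lemma}

\begin{proof}
The set $Y=\{v:\mu^+(v)\ge2^{d-p-2}\}$ is an ideal. By Lemma~\ref{lem:neighbors} it satisfies the hypothesis of Lemma~\ref{lem:connect}. Observe that:
\begin{itemize}
\item[$(*)$] if two $p$-faces lie in a $(p+1)$-face $G$ of $P_Y$, then their tops are joined by a path in $Z_p\cap G$.
\end{itemize}
Indeed, both tops have level at least $p$, and we may follow directed paths in $G$ from each of them to the top of $G$. Every vertex of $Z_p$ is reached, within $Z_p$, from the top of a $p$-face of $P_Y$. So Lemma~\ref{lem:connect} and $(*)$ show that $Z_p$ induces a connected subgraph of the graph of $P$.

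Build this subgraph by adding its vertices from lowest to highest. A vertex $v$ starts a new component exactly when $\ind_p(v)=0$. By Lemma~\ref{lem:neighbors}, this means that $v$ is fresh of level $p$. Every fresh vertex of level $p$ has $b(v)\ge d-p$ and so belongs to $Z_p$. Thus exactly $n_p$ components are started.

Any other vertex $v\in Z_p$ joins the components of its $\ind_p(v)$ in-neighbors in $Z_p$. We claim that this lowers the number of components by at most $e_p(v)$. Let $q=a(v)$. The claim is clear if $q\le p+1$. If $q\ge p+2$, take a $q$-face $G$ with top $v$. It belongs to $P_Y$. By Lemma~\ref{lem:neighbors}, $q-p$ of the in-neighbors of $v$ are tops of $p$-faces in the antistar of $v$ in $G$. By \eqref{eq:antistar} and $(*)$, they already lie in one component. So $v$ meets at most $\ind_p(v)-(q-p)+1=e_p(v)+1$ components, as claimed. Since one component remains at the end, the lemma follows.
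\end{proof}

\medskip
\noindent
\textit{Proof of Theorem~\ref{thm:general}.}
Give each vertex the weight
\[ w(v)=1+\sum_{p=2}^{\ell(v)}2^{p-2}, \]
so that $w(s)=1$ and $w(t)=2^{d-1}$. For $v\ne s$, let $\delta(v)=\sum_{u\to v}w(u)-w(v)$. Since $\mu^+(u)=\sum_{u\to v}\mu^+(v)$ for $u\ne t$, the sum of the products $\delta(v)\mu^+(v)$ telescopes, and we get
\begin{equation}\label{eq:defect}
\mu(P,f)=2^{d-1}+\sum_{v\ne s}\delta(v)\,\mu^+(v).
\end{equation}

Let $v\ne s$ and $q=a(v)$. By the definition of the weights,
\[ \delta(v)=\ind(v)-1+\sum_{p=2}^{\ell(v)}2^{p-2}\,(\ind_p(v)-1). \]
We substitute the definition of $e_p(v)$ and use $\ind(v)\ge q$, together with the identity
\[ q-1+\sum_{p=2}^{q-1}2^{p-2}(q-p-1)=2^{q-2}\qquad(q\ge2). \]
If $v$ is fresh and $q\ge2$, then the term $p=q$ of $\delta(v)$ equals $-2^{q-2}$ and cancels the right side of this identity. In all cases we find that
\begin{equation}\label{eq:delta}
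\delta(v)\ \ge\ \sum_{p=2}^{\ell(v)}2^{p-2}e_p(v)+
\begin{cases}
2^{q-2},&\text{if $q\ge2$ and $v$ is not fresh},\\
0,&\text{otherwise.}
\end{cases}
\end{equation}

We insert \eqref{eq:delta} in \eqref{eq:defect} and collect the contributions.
\begin{itemize}
\item A vertex which is not fresh and has $q\ge2$ contributes at least $2^{q-2}\cdot2^{d-q-1}=2^{d-3}$ through the last term of \eqref{eq:delta}, by Lemmas~\ref{lem:neighbors} and~\ref{lem:sum}.
\item For $2\le p\le d-2$, the terms $e_p(v)$ with $v\in Z_p$ contribute at least $2^{p-2}\cdot2^{d-p-2}(n_p-1)=2^{d-4}(n_p-1)$, by Lemma~\ref{lem:merge}.
\item For $p=d-1$, the same lemma and the trivial bound $\mu^+\ge1$ give $2^{d-3}(n_{d-1}-1)$.
\end{itemize}
All other terms are nonnegative. It follows that
\[ \mu(P,f)\ \ge\ 2^{d-1}+2^{d-4}\Big(\#\{2\le a\le d-1\}+\#\{a=d-1\}-(d-1)\Big). \]
Let $\alpha$ and $\beta$ be the numbers of vertices with $a=1$ and with $b=1$, respectively. The first set above has $n-2-\alpha$ elements. The second has at least $\beta$, by Lemma~\ref{lem:sum}. Hence
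\[ \mu(P,f)\ \ge\ 2^{d-4}(n-d+7+\beta-\alpha). \]
Replacing $f$ by $-f$ exchanges $\alpha$ and $\beta$ and preserves $\mu(P,f)$, so we may assume that $\beta\ge\alpha$. This proves the lower bound. The example was given in Section~\ref{sec:special}.
\qed

\subsection{Simple polytopes}

Let $P$ be simple. The arcs entering a vertex $v$ span a face $F_v$ of dimension $\ind(v)$, and the faces with top $v$ are the faces of $F_v$ which contain $v$. The number of vertices of indegree $j$ is the entry $h_j$ of the $h$-vector \cite[Section~8.3]{Zi}. We have $h_0=1$, $h_1=m-d$ and $h_j=h_{d-j}$. The $g$-theorem \cite{St} implies that
\begin{equation}\label{eq:unimodal}
h_j\ge h_1\ge1\qquad\text{for }1\le j\le d-1.
\end{equation}

For a simple polytope $G$ of positive dimension, let $N(G)$ be its number of vertices minus its number of facets. Let $V(G)$ be the set of its vertices which have indegree at least two within $G$. Then
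\begin{equation}\label{eq:N}
N(G)=|V(G)|-(\dim G-1)=\sum_{j=2}^{\dim G-1}(h_j(G)-1)\ \ge\ 0.
\end{equation}

\begin{lemma}\label{lem:cover}
For $1\le i\le d$,
\[ \sum_{\ind(v)=i}N(F_v)\ \ge\ \sum_{j=2}^{i-1}(h_j-1). \]
\end{lemma}

\begin{proof}
We may assume that $i\ge3$. Add the vertices of $P$ from lowest to highest, each together with the faces of which it is the top. At each stage, divide the $i$-faces present into \emph{clusters}, the classes of the equivalence relation generated by sharing an $(i-1)$-face. For a cluster $C$, let $V(C)=\bigcup_{G\in C}V(G)$. We follow the quantity
\[ \Phi=\sum_C\big(|V(C)|-(i-2)\big) \]
as a vertex $v$ is added.

\smallskip
\noindent\textbf{Case 1:} $\ind(v)<i$. No $i$-face is added, and $\Phi$ does not change.

\smallskip
\noindent\textbf{Case 2:} $\ind(v)=i$. The only new $i$-face is $F_v$. Each cluster $C$ which merges with it shares an $(i-1)$-face $R$ with it. Then $V(R)\subseteq V(C)\cap V(F_v)$, and $|V(R)|\ge i-2$ by \eqref{eq:N}. So $\Phi$ increases by at most $|V(F_v)|-(i-2)=N(F_v)+1$.

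\smallskip
\noindent\textbf{Case 3:} $\ind(v)>i$. The antistar of $v$ in $F_v$ is pure of dimension at least $i$. By \eqref{eq:antistar}, its $i$-faces lie in one cluster $C$. Every facet of a new $i$-face either contains $v$ or lies in this antistar. So the new $i$-faces all join $C$, and no other cluster is affected. If a vertex $y\ne v$ has indegree at least two in a new $i$-face, then $y$ is the top of a $2$-face of the antistar, and so it already belongs to $V(C)$. Thus $\Phi$ increases by at most one.

\smallskip
At the start $\Phi=0$. At the end there is one cluster, and $\Phi=\sum_{j\ge2}h_j-(i-2)$. Hence
\[ \sum_{j\ge2}h_j-(i-2)\ \le\ \sum_{\ind(v)=i}N(F_v)+\sum_{j\ge i}h_j, \]
which is the desired inequality.
\end{proof}

\medskip
\noindent
\textit{Proof of Theorem~\ref{thm:simple}.}
We prove by induction on $d$ that $\mu(P,f)\ge2^{d-3}(4+N(P))$. Equality holds for $d=1,2$. Let $d\ge3$ and write $\varepsilon_j=h_j-1$.

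Every monotone path of $F_v$ extends to a directed path from $s$ to $v$, so $\mu^-(v)\ge\mu(F_v,f)$. For $1\le i\le d-2$, the induction hypothesis and Lemma~\ref{lem:cover} give
\[ \sum_{\ind(v)=i}\mu^-(v)\ \ge\ 2^{i-3}\Big(4h_i+\sum_{j=2}^{i-1}\varepsilon_j\Big)
\ \ge\ 2^{i-3}\Big(4+4\varepsilon_i+\sum_{j=1}^{i-2}\varepsilon_j\Big). \]
In the last step both sums are empty if $i\le2$, and otherwise $\varepsilon_{i-1}\ge\varepsilon_1$ by \eqref{eq:unimodal}. Now \eqref{eq:mu} yields
\[ \mu(P,f)\ \ge\ d+\sum_{i=1}^{d-2}(d-i-1)\,2^{i-3}\Big(4+4\varepsilon_i+\sum_{j=1}^{i-2}\varepsilon_j\Big). \]
The constant term on the right is $2^{d-1}$. For $1\le j\le d-2$ and $k=d-j$, the coefficient of $\varepsilon_j$ is
\[ 2^{d-3}\Big(4(k-1)2^{-k}+\sum_{l=2}^{k-2}(l-1)2^{-l}\Big)=2^{d-3}, \]
because $\sum_{l=2}^L(l-1)2^{-l}=1-(L+1)2^{-L}$ for $L\ge0$. Finally, the symmetry of the $h$-vector and \eqref{eq:N} give $\sum_{j=1}^{d-2}\varepsilon_j=N(P)$. This proves \eqref{eq:simple}.

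By \eqref{eq:unimodal} and \eqref{eq:N}, we have $N(P)\ge(d-2)(m-d-1)$, which is Barnette's theorem \cite{Ba}. This gives the lower bound in terms of $m$. Proposition~\ref{prop:trunc} with $k=m-d-1$ shows that it is attained.
\qed

\section{On the diameter of monotone path graphs}
\label{sec:diam}

In dimension three, the diameter is controlled by the number of facets which a path sweeps out as it moves around the boundary.

\begin{proposition}\label{prop:diam}
If $P$ is a $3$-dimensional polytope with $m$ facets, then $\mu(P,f)\ge m$ and $\diam G(P,f)\ge\lfloor m/2\rfloor$. If $\mu(P,f)=m$, then $\diam G(P,f)=\lfloor m/2\rfloor$.
\end{proposition}

\begin{proof}
Orient the facets coherently and fix a monotone path $\gamma_0$. For any monotone path $\gamma$, the cycle $\gamma-\gamma_0$ is the boundary of an integral chain $\sum_Fc_FF$. The coefficients are unique up to a common additive constant. So $A(\gamma)=\sum_Fc_F$ is well defined modulo $m$, and a flip changes it by $\pm1$.

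Let a linear functional $g$ make one full turn in the plane of functionals modulo $f$. For generic $g$, the maximizers of $g$ on the slices $P\cap\{f=c\}$ form a monotone path, as in \cite{BS}. This path crosses each facet exactly once during the turn, always in the same direction. Facets crossed at the same moment occupy intervals of heights with disjoint interiors, so they can be flipped one after another. We obtain a closed walk of length $m$ in $G(P,f)$ along which $A$ takes every value modulo $m$. The two inequalities follow. If $\mu(P,f)=m$, then this walk visits every node, which gives the last statement.
\end{proof}

\medskip
\noindent
\textit{Proof of Theorem~\ref{thm:diam}.}
For $d=3$, Euler's formula gives $m\ge\lceil n/2\rceil+2$. By Proposition~\ref{prop:diam}, the diameter is at least $\lfloor(n+5)/4\rfloor$. By \cite[Theorem~4.4]{ADZ}, some pair $(P,f)$ has exactly $\lceil n/2\rceil+2$ monotone paths, and $P$ can be taken simple when $n$ is even. Such a pair has $\mu(P,f)=m$, so it attains the bound.

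Now let $d\ge4$. We first choose a $3$-dimensional polytope $Q$ with $n-d+3$ vertices and a generic functional for which no directed path has more than six edges. With at most seven vertices, any choice will do. For a larger even number of vertices, take the polar of an antiprism and the height function along its axis, whose values on the vertices number only four. For a larger odd number, stack one vertex on a facet of such a polytope, at a new height.

Let $P$ be the $(d-3)$-fold pyramid over $Q$, with all apices below $Q$. A monotone path on $P$ consists of a set of apices containing $s$, followed by a directed path in $Q$ ending at $t$. Inserting or deleting an apex other than $s$ is a flip across a triangle. So is deleting the first vertex of the path in $Q$, unless that vertex is $t$. Hence any two monotone paths are joined by at most $6+(d-4)+6$ flips.
\qed

\section{Conclusions}
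\label{sec:concl}

Table~\ref{tab:summary} shows the present state of the minimum problems of \cite{ADZ}.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c}
\hline
minimum of & & all polytopes & simple polytopes\\
\hline
$\tau(P,f)$ & $d=3$ & exact \cite{ADZ} & exact \cite{ADZ}\\
 & $d\ge4$ & exact (Theorem~\ref{thm:arbo}) & exact \cite{ADZ}\\
\hline
$\mu(P,f)$ & $d=3$ & exact \cite{ADZ} & exact \cite{ADZ}\\
 & $d\ge4$ & within a factor $2$ (Theorem~\ref{thm:general}) & exact (Theorem~\ref{thm:simple})\\
\hline
$\diam G(P,f)$ & $d=3$ & exact (Theorem~\ref{thm:diam}) & exact (Theorem~\ref{thm:diam})\\
 & $d\ge4$ & at most $d+8$ (Theorem~\ref{thm:diam}) & open\\
\hline
\end{tabular}
\smallskip
\caption{Polytopes are compared by their number of vertices, and simple polytopes by their number of facets.}
\label{tab:summary}
\end{table}

Barnette's inequality $n\ge(d-1)(m-d)+2$ turns \eqref{eq:simple} into the bound
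\begin{equation}\label{eq:question}
\mu(P,f)\ \ge\ 2^{d-1}+\frac{d-2}{d-1}\,2^{d-3}(n-d-1)
\end{equation}
for simple polytopes. By Proposition~\ref{prop:trunc}, this is attained whenever $d-1$ divides $n-2$.

\begin{question}
Does \eqref{eq:question} hold for all $d$-dimensional polytopes?
\end{question}

The answer is positive for $d=3$. For larger $d$, our proof loses its factor of two by using only the connectivity of the bands $Z_p$. A stronger property of wider bands, in the spirit of rigidity theory, may recover it. It would also be interesting to know how much of Theorem~\ref{thm:general} survives when only coherent monotone paths are counted.

\end{document}
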